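# Universal Point Sets, Convexity, and Crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point set is *universal* for a class of graphs if every $n$-vertex member has a straight-line drawing of the required kind with its vertices in the set. Planar graphs are now known to have universal sets of size $n^{1+o(1)}$. We investigate how far this phenomenon extends. We construct a set of $n2^{O(\sqrt{\log n})}$ points on which every 3-connected plane graph can be drawn with strictly convex faces; the grids known for such drawings have $O(n^4)$ points. In contrast, geometric 1-plane graphs require $\Omega(n^{1+c})$ points for a constant $c>0$, and for geometric 3-plane graphs the optimal size is $2^{\Theta(n)}$. For every sufficiently large fixed $k$, the exponential bound also holds for geometric $k$-planar graphs, where the embedding may be chosen freely.

## 1 Introduction

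Every planar graph can be drawn with non-crossing straight edges, and by a theorem of Tutte [19] a 3-connected one can be drawn with convex faces. The *universal point set problem* asks how many points must be fixed in advance so that all $n$-vertex graphs can take their vertex positions from among them.

For ordinary planar drawings, the grids of de Fraysseix, Pach and Pollack [4] and of Schnyder [16] give $O(n^2)$ points. Bannister, Cheng, Devanny and Eppstein [1] left the grid: they stretched a superpattern for the 213-avoiding permutations into a universal set of size $n^2/4-\Theta(n)$. Using their reduction, Gordon [6] recently obtained $n2^{O(\sqrt{\log n})}$. For strictly convex drawings, Bárány and Rote [2] showed that an $O(n^2)\times O(n^2)$ grid suffices.

Lower bounds have been much weaker. For planar graphs, Scheucher, Schrezenmaier and Steiner [15] proved that $(1.293-o(1))n$ points are needed. Some subclasses, including the bipartite planar graphs, have universal sets of linear size [5].

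The same question arises for drawings with at most $k$ crossings per edge. Thomassen [18] characterized the drawings with $k=1$ that can be straightened, and Hong, Eades, Liotta and Poon [8] showed that this may take exponential area. Schaefer [14] proved that recognizing graphs with such straight-line drawings is $\exists\mathbb R$-complete for a large fixed $k$. These results do not bound the number of points; the small sets of [1, 6] also have exponential area. Nor does counting graphs give a superlinear bound, because there are only $2^{O(n)}$ of them.

In this paper we show that almost linear size survives the requirement of convexity but does not survive crossings. Specifically, we prove that universal point sets:

- of size $n2^{O(\sqrt{\log n})}$ exist for strictly convex drawings of 3-connected plane graphs;
- need size $\Omega(n^{1+c})$ for geometric 1-plane graphs;
- have optimal size $2^{\Theta(n)}$ for geometric 3-plane graphs; and
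- have optimal size $2^{\Theta(n)}$ for geometric $k$-planar graphs, for every large fixed $k$.

In the last two cases, giving each graph its own points is optimal up to the base of the exponential. We do not settle whether planar graphs themselves need superlinear sets.

The upper bound extends the constructions of [1, 6] so that whole paths can share a level. The polynomial lower bound uses a drawing with more cells than degrees of freedom. The exponential bounds use graphs whose drawings store linearly many bits in the positions of a constant number of vertices.

## 2 Preliminaries

### 2.1 Drawings

**Definition.** A *$k$-plane graph* is a graph drawn in the plane with at most $k$ crossings on each edge. A *straightening* of it is a straight-line drawing obtained from it by an orientation-preserving homeomorphism of the plane. It is *geometric* if it has a straightening. A *geometric $k$-planar graph* is an abstract graph that has a straight-line drawing with at most $k$ crossings per edge.

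**Definition.** A set $U$ is *universal for geometric $k$-plane graphs* if each one with $n$ vertices has a straightening with vertices in $U$. It is *universal for geometric $k$-planar graphs* if each one with $n$ vertices has some straight-line drawing on $U$ with at most $k$ crossings per edge.

By adding isolated vertices, we see that such a set also serves all smaller graphs. A planar drawing is *strictly convex* if every face, including the outer one, is bounded by a convex polygon with no straight angle.

### 2.2 Canonical decompositions

We use Kant's canonical ordering [9] in the following form.

**Lemma 1.** *Let $G$ be a 3-connected plane graph with counterclockwise outer cycle $z_1,\dots,z_p,t$. Its vertices can be partitioned into induced paths $P_0=z_1\cdots z_p,\ P_1,\dots,P_m=t$, with associated paths $C_0=P_0,C_1,\dots,C_m$ called contours, such that:*

1. *Every vertex except $t$ has a neighbor in a later $P_i$.*
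2. *For $i\ge1$, the earlier neighbors of $P_i$ lie on $C_{i-1}$, and the first and last of them, $a_i$ and $b_i$, are distinct. Either $P_i$ is a single vertex, or its only edges to earlier vertices join its first vertex to $a_i$ and its last vertex to $b_i$.*
3. *The regions enclosed between $P_i$ and $C_{i-1}$ are faces of $G$. The contour $C_i$ is obtained from $C_{i-1}$ by replacing the part strictly between $a_i$ and $b_i$ with $P_i$.*

**Proof.** Add vertices $v_1,v_2$ and edges $v_1v_2,\ v_1z_1,\ v_2z_p,\ v_1t,\ v_2t$, making $v_1v_2t$ the outer face. Any two faces still meet in at most a vertex or an edge, so the graph remains 3-connected. Kant's theorem gives a decomposition as above that starts with $v_1v_2$ and ends with $t$. Its second path completes the inner face at $v_1v_2$, so it is $z_1\cdots z_p$. Now delete $v_1$ and $v_2$. ∎

### 2.3 Polynomial partitions

We need two facts from real algebraic geometry.

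**Lemma 2** (Guth [7]). *Given $N$ lines in the plane and an integer $K\ge1$, there is a nonzero polynomial $P$ of degree at most $K$ such that each component of $\{P\ne0\}$ meets $O(N/K)$ of the lines.*

**Lemma 3** (Warren [20]). *For fixed $d$, if $Q$ is a nonzero polynomial of degree $D\ge1$ on $\mathbb R^d$, then $\{Q\neq0\}$ has $O(D^d)$ components.*

## 3 From intervals to convex drawings

### 3.1 Row trees

**Definition.** A *row tree* consists of a nonempty sequence of vertices $z_1,\dots,z_p$, its *root row*, and for each $z_i$ a possibly empty ordered list of row trees, the *children* of $z_i$. Its *size* is its total number of vertices.

**Definition.** A *representation* of a row tree assigns to each row $z_1,\dots,z_p$ integers
$$\ell(z_1)<\dots<\ell(z_p)<r.$$
The *span* of the row is $[\ell(z_1),r]$. We require the spans of the root rows of the children of $z_i$ to be disjoint, to occur in the given order, and to lie strictly between $\ell(z_i)$ and the next integer in the displayed list. We write $r(z_i)=r$ and say that $z_i$ *uses* the interval $[\ell(z_i),r]$.

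Thus all vertices of a row share a right endpoint. When all rows are single vertices, these are the nested interval representations of [6].

A canonical decomposition defines a row tree, much as in [1]. Its rows are the paths $P_i$, its root row is $P_0$, and $P_i$ is the root row of a child of $a_i$. The children of each vertex are listed from latest to earliest.

**Lemma 4.** *In every representation of this row tree, $\ell$ increases along each contour. Moreover, $r(v)<r(u)$ whenever $uv$ is an edge and $v$ is in a later row than $u$.*

**Proof.** Use induction on $i$. The span of $P_i$ lies to the right of $\ell(a_i)$. The children of $a_i$ listed before $P_i$ contain only later vertices. Hence this span lies to the left of $\ell(u)$ for every earlier vertex $u$ with $\ell(u)>\ell(a_i)$. It follows that $\ell$ increases along $C_i$.

It also follows that $r(v)<\ell(u)<r(u)$ for $v\in P_i$ and each earlier neighbor $u\ne a_i$. The inequality $r(v)<r(a_i)$ is part of the definition. ∎

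### 3.2 Stretching a family of intervals

We combine the exponential stretching of [1] with the idea, used by Chrobak and Kant [3], of drawing each path of the decomposition horizontally. A small quadratic term makes the rows strictly convex.

**Definition.** Let $\mathcal I$ be a family of integer intervals in $[0,W]$, where $W\ge2$, and put $q=8W^2$. The set $\operatorname{stretch}(\mathcal I)$ consists of

- the points $(\ell,\ q^{W+1-r}-\ell^2)$ for $[\ell,r]\in\mathcal I$, which have *level* $W+1-r$; and
- the points $(\ell,\ell^2)$ for $\ell=0,\dots,W$, which have level $0$.

The *rank* of a segment between two of these points is $0$ if their levels are equal, and is the larger level otherwise.

**Lemma 5.** *Of two nonvertical segments with different ranks, the one of larger rank has larger absolute slope.*

**Proof.** A segment of rank $0$ has absolute slope at most $2W$. For a segment of rank $h\ge1$, the endpoint of level $h$ is higher by an amount between $q^h/2$ and $q^h$. Its absolute slope therefore lies in $[q^h/(2W),\,q^h]$. These ranges are disjoint and increase with $h$. ∎

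**Lemma 6.** *Suppose every row tree of size $n$ has a representation using intervals of $\mathcal I$. Then every $n$-vertex 3-connected plane graph has a strictly convex drawing on $\operatorname{stretch}(\mathcal I)$.*

**Proof.** Represent the row tree of a canonical decomposition. Place each $v\in P_0$ at $(\ell(v),\ell(v)^2)$, and every other vertex at the point given by its interval. All abscissas are distinct. By Lemma 4, contours run from left to right, and the later end of an edge between two rows has the higher level.

Consider a face created by $P_i$, and let $u_0,\dots,u_s$ be its boundary on $C_{i-1}$. Call an edge of this path *falling*, *flat* or *rising* according to the change in level from left to right.

Each $u_j$ with $0<j<s$ has a neighbor in a later row. That row precedes $P_i$, since $u_j$ is not adjacent to $P_i$ and leaves the contour at step $i$. When that row was added, $u_j$ stayed on the contour and so acquired a later contour neighbor. Such a neighbor can only be replaced by a still later one. Thus $u_{j-1}u_j$ falls or $u_ju_{j+1}$ rises.

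The path therefore consists of falling edges, then at most one flat edge, then rising edges. By Lemma 5 its slopes strictly increase. There are now two cases.

*Case 1: $P_i$ has several vertices.* The upper boundary $u_0,P_i,u_s$ runs from left to right. It has a rising edge, then edges along a concave parabola, then a falling edge. Its slopes strictly decrease, so the face is strictly convex.

*Case 2: $P_i$ is a single vertex $z$.* The level of $z$ exceeds those of $u_0$ and $u_s$, and hence those of all the $u_j$. By Lemma 5, $z$ lies above every line through two of the $u_j$. Again the face is strictly convex.

The argument of Case 2 also applies to the outer cycle, which consists of the convex chain $P_0$ and the vertex $t$.

All these polygons are counterclockwise. The winding numbers of the inner faces about a generic point sum to that of the outer cycle, so the inner faces cover the outer polygon exactly once. The drawing is therefore planar and has the given embedding. ∎

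### 3.3 Universal families of intervals

Gordon [6] places the intervals along a heavy path concentrically. We do the same for rows, but round the right endpoint of each row according to the space that the row needs. Let $\nu(x)$ denote the largest power of two dividing the positive integer $x$.

**Lemma 7.** *There is a family $\mathcal I$ of integer intervals in $[0,W]$, with $|\mathcal I|+W\le n2^{O(\sqrt{\log n})}$, in which every row tree of size $n$ can be represented.*

**Proof.** Assume $n\ge2$, and set
$$\varepsilon=\frac1{\sqrt{\log_2n}},\quad k=12^{1/\varepsilon},\quad A=\lceil8k/\varepsilon\rceil,\quad w(s)=As^{1+\varepsilon},\quad W=\lceil w(n)\rceil.$$
Let $\mathcal I$ consist of the integer intervals $[\ell,r]$, $0\le\ell<r\le W$, such that

- (a) $r-\ell\le A\nu(r)$; or
- (b) some integer $c$ with $0<c<r$ satisfies $r-c\le A\nu(c)$ and $|\ell+r-2c|\le\nu(r)$.

For each $r$ there are $O(A\log W)$ choices of $c$. Since $\sum_{r\le W}\nu(r)=O(W\log W)$, we have $|\mathcal I|=O(AW\log^2W)$, which is within the stated bound.

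We prove by induction that a row tree of size $s\le n$ can be represented inside any open interval $J\subseteq[0,W]$ of length $w(s)$. For $s=1$, use an interval of length one. Suppose $s\ge2$.

The *items* of a row are its vertices and their child trees, in their natural order. A vertex counts as an item of size one. An item of size $a<s$ fits in any open interval of length $w(a)$: a vertex needs only an integer for its left endpoint, and a child tree fits by induction.

Starting at the root row, repeatedly descend to a child tree of size greater than $s-s/k$, as long as one exists. Let $X_1,\dots,X_m,Y$ be the rows visited, and let $s-t$ be the size of the tree rooted at $Y$. Then $t<s/k$.

Every item of $Y$ has size at most $s(1-1/k)$, so the items of $Y$ need total length
$$L_Y\le A(s-t)s^\varepsilon(1-\varepsilon/k).$$
Let $L_i$ be the length needed by the items of $X_i$ other than the child to which we descended. These items have total size $t$ over all $i$, so
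$$\sum_iL_i\le At(s/k)^\varepsilon=Ats^\varepsilon/12.$$

Let $u$ be the power of two in $[w(s)/A,\,2w(s)/A)$, and let $c$ be a multiple of $u$ nearest the midpoint of $J$. Let $R$ be the least multiple of $u$ that is at least $L_Y/2$. Give $Y$ the right endpoint $c+R$, and place its items consecutively in $(c-R,c+R)$.

Now treat $X_m,\dots,X_1$ in turn. For $X_i$, let $g$ be the power of two in $[L_i,2L_i)$. Give $X_i$ as right endpoint $r$ the least multiple of $g$ that is at least $c+R+L_i$. Place the items before its distinguished child in $(2c-r,\ 2c-r+L_i)$, and those after it in $(r-L_i,\ r)$. Then replace $R$ by $r-c$, which increases it by at most $3L_i$.

Everything lies in an interval concentric with $J$ of length less than
$$L_Y+6\sum_iL_i+4u\ \le\ w(s)(1-\varepsilon/k)+8w(s)/A\ \le\ w(s).$$

It remains to check that the intervals used belong to $\mathcal I$. Since $w(s)\le Au$, the vertices of $Y$ satisfy (a). In $X_i$ we have $L_i\le\nu(r)$ and $r-c\le Au\le A\nu(c)$. Thus the vertices after the distinguished child satisfy (a), and those before it satisfy (b). ∎

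Lemmas 6 and 7 together give our upper bound.

**Theorem 1.** *There is a set of $n2^{O(\sqrt{\log n})}$ points on which every $n$-vertex 3-connected plane graph has a strictly convex drawing.*

Two chords of a strictly convex face cross exactly when their ends alternate, so the same set supports some drawings with crossings.

**Corollary 1.** *Suppose the uncrossed edges of an $n$-vertex 1-plane graph form a 3-connected spanning subgraph whose outer face contains no crossing. Then the graph has a straightening on the set of Theorem 1.*

## 4 One crossing per edge

Let $\Gamma$ be the 1-plane graph formed by a $4\times4$ grid of vertices, with both diagonals drawn in each of its nine squares. It has 36 triangular cells. Prescribing the proportions in which these cells divide a point set imposes 35 conditions, while a straightening has only 32 coordinates. We show that this deficit wastes a constant fraction of the points at each level of a recursion.

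### 4.1 Containers

A drawing of $\Gamma$ may depend on what is to be drawn inside its cells. The next lemma lets us account for all drawings at once.

**Lemma 8.** *For every finite set $S\subset\mathbb R^2$ and integer $K\ge1$, there is a family of $O(K^{32})$ tuples $(S_1,\dots,S_{36})$ of subsets of $S$ such that:*

1. *every tuple satisfies $\sum_i|S_i|\le(1+C/K)|S|$, for an absolute constant $C$; and*
2. *for every straightening of $\Gamma$, there is a tuple in which each $S_i$ contains all points of $S$ in the interior of cell $i$.*

**Proof.** Represent the line $y=ax+b$ by the dual point $(a,b)$. The lines through a point of $S$ form a dual line. Apply Lemma 2 to these dual lines to obtain $P$.

For a placement $\mathbf x\in\mathbb R^{32}$ of the vertices, let $d_e$ be the difference of the abscissas of the ends of edge $e$, and let $(a_e,b_e)$ be the dual point of its line. Then
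$$Q(\mathbf x)=\prod_e d_e^{K+1}P(a_e,b_e)$$
is a nonzero polynomial of degree $O(K)$. By Lemma 3, $\{Q\ne0\}$ has $O(K^{32})$ components.

As $\mathbf x$ moves in one component, each $d_e$ keeps its sign and each $(a_e,b_e)$ stays in one component of $\{P\ne0\}$. Hence, apart from a set $E$ of $O(|S|/K)$ points, every point of $S$ stays strictly on one side of each directed edge line. Each cell is an intersection of three prescribed sides of such lines.

For each component that contains a straightening, fix one, and let $S_i$ be the union of $E$ with the points of $S$ inside its cell $i$. This tuple serves all straightenings in the component. A straightening with $Q=0$ can be perturbed into a component without any point of $S$ leaving an open cell. ∎

### 4.2 A random recursive graph

**Definition.** For real $m\ge1$, define a random 1-plane graph $G_m$ as follows. If $m<72$, it is a single vertex. Otherwise choose $w$ uniformly from
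$$\Bigl\{w\in\mathbb R^{36}:\ \sum_iw_i=1,\ \ w_i\ge1/72\Bigr\},$$
and place an independent copy of $G_{w_im}$ inside cell $i$ of $\Gamma$, for each $i$.

Every outcome is geometric. The recursion has at most $m$ leaves and at most $m/35$ copies of $\Gamma$, so $G_m$ has at most $2m$ vertices.

**Lemma 9.** *There is an integer $K$ such that, with $c=1/K$, for all $m\ge1$ and all finite $S$,*
$$\Pr[G_m\text{ has a straightening on }S]\le\left(\frac{72^2|S|}{m^{1+c}}\right)^{K}.$$

**Proof.** Write $B$ for the right side. If $S$ is empty the probability is zero. If $S$ is nonempty and $m<72$, then $B\ge1$. For the remaining cases we use induction on $\lfloor m\rfloor$.

If $G_m$ has a straightening on $S$, then for some tuple of Lemma 8, each $G_{w_im}$ has one on $S_i$. Fix a tuple, and put $\sigma=1+C/K$. Choose numbers $q_i\ge|S_i|/(\sigma|S|)$ that sum to one, and let
$$X=\min_i q_i/w_i\le1.$$
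Given $w$, apply the induction hypothesis to an index attaining this minimum. Since $w_i^{-cK}\le72$ and $\sigma^K\le e^C$, the tuple succeeds with conditional probability at most $72e^CBX^K$.

The event $X\ge t$ says that $w_i\le q_i/t$ for all $i$. In the hyperplane $\sum w_i=1$, this is a simplex of dimension 35 and diameter $O(1/t-1)$. Its probability is therefore $O((1/t-1)^{35})$. For $K\ge72$,
$$\mathbb E X^K=\int_0^1Kt^{K-1}\Pr[X\ge t]\,dt=O\Bigl(K\int_0^1t^{K-36}(1-t)^{35}\,dt\Bigr)=O(K^{-35}).$$

Summing over the $O(K^{32})$ tuples bounds the probability by $O(K^{-3})B$. The implied constant is absolute, so this is at most $B$ for a large enough $K$. ∎

**Theorem 2.** *There is a constant $c>0$ such that every universal point set for $n$-vertex geometric 1-plane graphs has size $\Omega(n^{1+c})$.*

**Proof.** For a universal set $S$ and $m=n/2$, the probability in Lemma 9 is one. ∎

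A triangulation with $v$ vertices has $2v-5$ inner faces and $2v$ coordinates, so it has no such deficit. The crossings are essential to this argument.

## 5 A bounded number of crossings per edge

### 5.1 Storing a word in 21 points

**Definition.** A *system* is a finite set of points, a list of counterclockwise triples of these points, and a sequence of 21 *initial* points. A *realization* is a new placement of the points in which every listed triple is still counterclockwise. A system is *local of length $m$* if:

- it lies in an axis-parallel rectangle of width $O(m)$ and height $O(1)$;
- every vertical slab of unit width contains $O(1)$ of its points; and
- every side of a listed triple has length $O(1)$, and is vertical or has absolute slope greater than $1/3$.

We will run the doubling map with a straightedge, and replace the exact incidences by strict inequalities. Replacements of this kind go back to the proofs of Mnëv's universality theorem [11, 17]. Here the construction moves along a strip, which keeps the system local.

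**Lemma 10.** *For every $m$ there are $2^m$ local systems of length $m$, in general position, such that no two have realizations that agree on the initial points.*

**Proof.** Let $b=b_0\cdots b_{2m-1}$ be a concatenation of $m$ blocks, each $01$ or $10$.

*The construction.* Start from points $g(i,j)$, for $-3\le i\le0$ and $0\le j\le4$, and one more point $p_0$. For $i=0,\dots,2m-1$, define the following intersections of lines:
$$g(i+1,j)=\overline{g(i,j+e)\,g(i-1,j+2e)}\ \cap\ \overline{g(i-1,j+e)\,g(i-3,j+2e)},$$
where $e=1$ for $j\le2$ and $e=-1$ for $j\ge3$, and
$$p_{i+1}=\overline{g(i+1,0)\,g(i+1,4)}\ \cap\ \overline{g(i-1,4b_i)\,p_i}.$$
The *$i$th test* is the orientation of $\bigl(g(i-1,0),\,g(i+1,4),\,p_i\bigr)$. Say that the initial points *accept* $b$ if all these intersections are well defined, and the $i$th test is counterclockwise when $b_i=1$ and clockwise when $b_i=0$.

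The $i$th test depends only on the initial points and on $b_0,\dots,b_{i-1}$. Hence any placement of the initial points accepts at most one word.

*A model.* Extend $b$ by $0101\cdots$, and let $y_i$ be four times the binary fraction $0.b_ib_{i+1}\cdots$. Put $g(i,j)=(i,j)$ and $p_i=(i,y_i)$. These points follow the construction, since $y_{i+1}=2y_i-4b_i$. They accept $b$, since $y_i>2$ when $b_i=1$ and $y_i<2$ otherwise.

No three consecutive bits are equal, so $1/2<y_i<7/2$. Thus all construction lines and all sides of test triangles are vertical or have absolute slope at least $1/2$.

*The system.* Give each point $z$ of the model an *enclosure* $E(z)$. For an initial point, $E(z)=\{z\}$. If $z$ is constructed from two lines, $E(z)$ consists of four points near $z$, one in each open quadrant of these lines.

For each defining line $\overline{pq}$ of $z$, list all triples in $E(p)\times E(q)\times E(z)$. For each test, list all triples with one point in each of its three enclosures. Reorder each listed triple to be counterclockwise.

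Choose the enclosures in reverse order of construction, each small enough that two conditions hold. First, every triple $(p',q',v)\in E(p)\times E(q)\times E(z)$ has the orientation of $(p,q,v)$. Second, every test triple has the orientation of its test. With small enclosures the system is local, and a final perturbation puts it in general position.

*Realizations accept $b$.* Take any realization, and run the construction from its initial points. We claim that each constructed point $z$ exists and lies in the convex hull of the realized $E(z)$.

Suppose this holds for the points $p,q$ defining one of the lines of $z$. The orientation determinant is affine in each point, so $(p,q,v)$ has its prescribed nonzero orientation for every $v\in E(z)$. Both defining lines therefore exist, and the four points of $E(z)$ take all four pairs of sides of them. So the lines cross, and their intersection lies in the convex hull of $E(z)$. This proves the claim by induction.

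The same affine argument shows that every test has its prescribed outcome. Thus the initial points of the realization accept $b$, and so determine it. ∎

### 5.2 Three crossings per edge

**Lemma 11.** *For every local system of length $m$ in general position, there is a geometric 3-plane graph with $O(m)$ vertices, including the points of the system, such that every straightening realizes the system.*

**Proof.** For each listed triple, replace the three sides of its triangle by paths of two segments, bent slightly inward. This gives a simple polygon whose only convex corners are the three points. Choose all bends generically. By locality, each segment crosses $O(1)$ others. Insert further slight reflex bends until each segment has at most one crossing. There are $O(m)$ segments in total.

At every bend, extend both segments slightly past it, so that they cross there, and end each at a new vertex. The extended segments are the edges of our graph. Each has at most three crossings.

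In a straightening, each polygon is still a simple polygon with the same orientation. At a bend, its exterior angle lies between two consecutive rays of a crossing, so that angle is less than $\pi$. All bends are therefore reflex. The convex hull of the polygon must then be the triangle on the three remaining corners, and they occur on it counterclockwise. ∎

**Theorem 3.** *The smallest universal point set for $n$-vertex geometric 3-plane graphs has size $2^{\Theta(n)}$.*

**Proof.** Lemmas 10 and 11 give $2^{\Omega(n)}$ graphs, no two of which can be straightened with the same initial points. Hence a universal set $U$ has $|U|^{21}\ge2^{\Omega(n)}$.

For the upper bound, a geometric $k$-plane graph has $O(n)$ edges when $k$ is fixed [12], and hence $O(n)$ crossings. Replacing the crossings by marked vertices gives a plane graph of size $O(n)$. There are $2^{O(n)}$ of these, and we take the vertices of one straightening of each. ∎

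### 5.3 Graphs without a prescribed embedding

For abstract graphs we must also force the crossings. We use the familiar device of making an edge hard to cross by replacing it with many parallel paths; see for example [14].

**Theorem 4.** *For every sufficiently large fixed $k$, the smallest universal point set for $n$-vertex geometric $k$-planar graphs has size $2^{\Theta(n)}$.*

**Proof.** The upper bound was shown in the proof of Theorem 3. For the lower bound, we turn each system of Lemma 10 into a graph with $O(m)$ vertices. We describe the graph through a *model drawing*, in which all choices are generic and all lines have absolute slope at least $1/4$.

*Walls.* For each point $p$ of each listed triple, take a line that separates $p$ from the other two points and runs very close to the opposite side. For each point $p$ of the system, take also two lines $A_p,B_p$ through $p$. Choose the direction of $A_p$ to differ by a positive constant from those of the $O(1)$ lines belonging to triples that contain $p$.

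Clip all these lines to a rectangle of height $O(1)$, and call the resulting segments *walls*. Make the rectangle large enough that the three walls of each triple cross one another, and that $A_p$ crosses the walls of all triples containing $p$. Each wall is an edge of the graph.

*Witnesses.* For every three pairwise crossing walls, put a *witness* vertex inside the triangle they bound. Through it draw three chords of the rectangle, one nearly parallel to each of the three walls and disjoint from that wall. Each such chord is a path of two edges, called a *witness path*.

By locality, there are so far $O(m)$ edges, each with $O(1)$ crossings. We take $k$ to be at least this constant.

*Fillers and frame.* Extend one end of each wall into a thin spike protruding from the rectangle. Add short *filler* edges across the spike until the wall has exactly $k$ crossings.

Let $Z$ be the boundary of the rectangle with its spikes, viewed as a cycle through all ends of walls, fillers and witness paths. Subdivide it so that no two of these ends are adjacent. Outside $Z$, add a parallel cycle and a matching to form a prism, which we call the *frame*. Finally, replace each frame edge by $20k$ paths of length two, drawn close to it. The graph is geometric $k$-planar and has $O(km)$ vertices.

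Now consider any straight-line drawing of this graph with at most $k$ crossings per edge. We recover a realization in three steps.

*Step 1: the walls have exactly their model crossings.* Fix any nine or fewer non-frame edges. They cross at most $9k$ frame paths, leaving at least $11k$ paths for each frame edge. Each path crosses at most $2k$ others. By the Lovász local lemma, a graph of maximum degree $d$ whose vertex classes have size at least $2ed$ has an independent transversal. So we can choose one remaining path for every frame edge, with no two crossing.

The chosen paths form a plane subdivision of the prism. The prism is 3-connected, and only its face $Z$ contains two nonadjacent vertices of $Z$. Thus any walls, fillers and witness paths among the fixed edges lie in that face, which is a disk on the sphere.

It follows that a wall is crossed by every wall, filler or witness path whose ends alternate with its own on $Z$. These account for $k$ crossings, as in the model. So each of them crosses the wall exactly once, and nothing else crosses it.

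*Step 2: the arrangement of walls is preserved.* Direct the walls. The sign of the crossing of two walls is determined by the order of their ends on $Z$ and the orientation of the disk. Any two crossings can be compared within one disk, by Step 1. So, after possibly reflecting the whole drawing, all crossing signs agree with the model.

Suppose a wall $A$ crosses walls $B$ and $C$. If $B$ and $C$ are disjoint, the order of the two crossings along $A$ is determined by the order of the ends on $Z$. Otherwise, take a disk containing the three walls and the six edges of their witness. For each of the three walls, a witness path avoids it, so the witness is on the same side of it in the disk as in the model.

Three pairwise crossing chords with given ends have two simple arrangements. The pattern of sides of the central triangle in one occurs neither in the other nor when the chords are concurrent. The three walls are therefore arranged as in the model. Hence the crossings with other walls occur in the model order along every wall.

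*Step 3: the points $A_p\cap B_p$ realize the system.* Write $p'=A_p\cap B_p$ in the new drawing, and let $L$ be a wall of a triple containing $p$. The side of the line of $L$ on which $p'$ lies is determined by the order of $B_p$ and $L$ along $A_p$, together with the sign of the crossing of $A_p$ and $L$. By Step 2, it is the same as in the model.

For a listed triple $(p,q,r)$, take the unit normal of each of its three walls that points toward the point it separates. Each of $p',q',r'$ is the unique maximizer, among the three, in the direction of its own normal. So they form a triangle, whose orientation is the cyclic order of the normals. That cyclic order is determined by the three crossing signs, and is therefore counterclockwise.

The 21 initial points of this realization are determined by the positions of 84 vertices and by whether we reflected. By Lemma 10, a universal set $U$ satisfies $2|U|^{84}\ge2^m$, with $m=\Omega(n)$. ∎

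## 6 Conclusion

We have shown that strictly convex drawings of 3-connected plane graphs fit on a universal set of almost linear size. With a prescribed embedding, one crossing per edge already forces polynomially more points, and three force exponentially many. Without a prescribed embedding, a larger constant number of crossings does the same. Several questions remain:

- Do geometric 1-plane graphs have universal point sets of polynomial size? What happens for geometric 2-plane graphs?
- Theorem 2 depends on the prescribed embedding. Do abstract geometric 1-planar graphs (see [10] for a survey) have universal sets of size $n^{1+o(1)}$?
- What is the least $k$ for which Theorem 4 holds?
- The set of Theorem 1 has exponential area, whereas strictly convex drawings exist on polynomial grids [2, 13]. Can almost linear size and polynomial area be achieved together? For ordinary planar drawings, the effect of restricting the area was raised in [1].
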